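\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ideal Lattices of Number Fields and Division Algebras Achieve Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattices from class field towers, and from division algebras over them, are known to come within a constant of capacity on Gaussian and fading channels. Their guarantee holds for every realization of the fading. We remove the constant gap and keep the guarantee. A random ideal of a maximal order, with a random twist, achieves the ergodic capacity of fading channels. It also meets the Minkowski--Hlawka packing exponent and the Poltyrev limit, and is asymptotically optimal for quantization and smoothing. The results are unconditional for the class field towers used in coding, and for all Galois fields whose root discriminant is subexponential in the degree. They follow from an upper bound of Siegel type for ideal lattices, valid for every star-shaped test function. The loss in this bound depends only on the degree, the logarithm of the discriminant and the largest real zero of the Dedekind zeta function.
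\end{abstract}

\section{Introduction and Main Results}

A nonzero algebraic integer has norm at least one in absolute value. A lattice built from a number field therefore keeps its points apart however the channel rescales the coordinates, as long as the product of the gains is fixed. This made such lattices a standard choice for fading channels \cite{BVRB}, with division algebras playing the same role for several antennas.

In large dimension their analysis has rested on the minimum distance. In a tower of totally complex fields with constant root discriminant $G$, Vehkalahti and Luzzi \cite{VL} obtained a gap of $\log_2(2G/\pi e)$ bits per complex symbol from the high signal-to-noise expression for capacity. They extended this to multi-antenna channels in \cite{LV}. For Martinet's tower \cite{Martinet}, where $G\approx 92.37$, the gap is about $4.4$ bits, and the guaranteed packing density is about $2^{-2.218n}$ in dimension $n$ \cite{LT}. Better towers cannot close the gap in this way, since asymptotically $G>22.3$ \cite{Odlyzko}. This leaves the question of whether lattices of this kind can reach capacity at all.

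Capacity is usually reached by averaging \cite{Poltyrev,Loeliger,EZ,ELZ}, through Siegel's mean value formula \cite{Siegel45} or a discrete version of it. Such formulas are available for modules of rank at least two \cite{Venkatesh} and for Construction A over number fields, which achieves the capacity of fading channels \cite{CLB}. These constructions come with no comparable lower bound on the product over all coordinates. For ideals, which have rank one, Siegel's formula is false. Gargava and Viazovska \cite{GV} showed that it holds asymptotically for balls in cyclotomic fields, using Hecke's integral and subconvexity bounds. This is the closest earlier result. It does not cover the fields of bounded root discriminant that the fading guarantee requires.

We show that one side of Siegel's formula survives in great generality, and that this side is enough for coding. The arithmetic input is the sign of the zeta function at a single real point. We exploit it through the positivity of the theta integral, a device that comes from the work of Siegel and Brauer on class numbers \cite{Siegel35,Brauer}.

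\subsection{Coding theorems for ideal lattices}

Let $D$ be a division algebra of dimension $n\geq 2$ over $\Q$, with center $K$ and $[D:K]=m^2$. The case $m=1$ is that of a number field. Identify $D_\R=D\otimes\R$ with a product of matrix algebras over $\R$, $\mathbb C$ and $\mathbb H$, and write $x^\dagger$ for the conjugate transpose. If $\rho(x)$ denotes left multiplication by $x$ on $D_\R$, set
\[
N(x)=|\det\rho(x)|,\qquad |x|^2=\tr\rho(x^\dagger x).
\]
Volumes refer to this Euclidean norm. Since $|x|$ is the Hilbert--Schmidt norm of $\rho(x)$,
\begin{equation}\label{amgm}
|x|^2\geq nN(x)^{2/n}.
\end{equation}
Let $G^1=\{a\in D_\R:N(a)=1\}$. Fix a maximal order $\ord$ and let $\Delta\geq1$ be its covolume. For a number field, $\Delta=\sqrt{|d_K|}$.

For a number field the \emph{random ideal lattice} is
\begin{equation}\label{fieldlattice}
\Lambda=(\Delta\,\mathrm N\mathfrak a)^{-1/n}\,a\,\mathfrak a ,
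\end{equation}
where the class of the ideal $\mathfrak a$ is uniform and the twist $a$ is uniform in the compact group $G^1/\ord^\times$. Up to isometry this is the uniform law on the Arakelov class group, also used in cryptography \cite{BDPW}. The definition for general $D$ is in section \ref{sec-adelic}. In all cases $\Lambda$ has covolume one and
\begin{equation}\label{nvd}
N(x)\geq 1/\Delta\qquad\text{for all }x\in\Lambda\setminus\{0\}.
\end{equation}
Thus every member of the ensemble has a minimum product distance, or minimum determinant, at least that of the normalized order $\Delta^{-1/n}\ord$.

\medskip
\noindent{\bf Definition Z.} {\it Let $\beta$ be the largest zero of $\zeta_K$ in $[\frac12,1)$, or $\beta=\frac12$ if there is none. Put
\begin{equation}\label{loss}
\delta=\min\Bigl\{\frac{1-\beta}{m},\ \frac{1}{\ln(8n\Delta)}\Bigr\},\qquad L=\frac{44\sqrt{mn}}{\delta}.
\end{equation}
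A sequence of algebras satisfies $Z$ if $n\to\infty$ and $\ln L=o(n)$.}
\medskip

Suppose that $K$ is reached from $\Q$ by a chain of normal extensions. Stark \cite{Stark} proved that then
\[
1-\beta\geq\min\Bigl\{\frac1{16\ln|d_K|},\ c\,|d_K|^{-1/[K:\Q]}\Bigr\}
\]
with an absolute constant $c>0$. So $Z$ holds unconditionally for all such fields with $\ln|d_K|=o(n^2)$. For the class field towers of \cite{Martinet,VL} we get $L=O(n^{3/2})$. The same is true for division algebras over these towers with fixed $m$ and bounded $\Delta^{1/n}$, as in \cite{LV}. Under the generalized Riemann hypothesis, $Z$ holds whenever $\ln\ln(8n\Delta)=o(n)$.

Consider the channel $Y=Hx+W$. Here $x\in D_\R\cong\R^n$, the real matrix $H$ is known to the receiver, and $W$ is standard Gaussian. Fix a power $P>0$ and a rate $R>0$ in nats per real dimension, and put
\[
I(H)=\frac1{2n}\ln\det(\mathrm{Id}+PH^TH).
\]
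Let $B$ be the centered ball of radius $\sqrt{nP}$, and let $X$ be uniform in $B$ and independent of $\Lambda$. Our code is
\begin{equation}\label{code}
\code=(\alpha\Lambda+X)\cap B,\qquad \alpha^n=\frac{\vol B}{n\,e^{nR}}.
\end{equation}
We write $P_e(\code,H)$ for its average block error probability under maximum likelihood decoding.

\begin{theorem}[\bf Capacity]\label{thm-capacity}
Assume $Z$. Then $|\code|\geq e^{nR}$ with probability at least $1-1/n$, and the following hold.
\begin{enumerate}
\item[(a)] There is a sequence $\eta_n\to0$ such that, for any random $H$ independent of $\code$,
\[
\E[P_e(\code,H)]\leq\Prob[I(H)<R+\eta_n]+o(1).
\]
\item[(b)] Suppose that a fixed integer $b$ divides $n$, and fix an isometry $D_\R\cong(\R^b)^{n/b}$. There is one sequence of codes \eqref{code}, of rate at least $R$, whose error probability tends to zero on every memoryless fading channel $H=\operatorname{diag}(H_1,\dots,H_{n/b})$ with
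\[
\frac1{2b}\E\bigl[\ln\det(\mathrm{Id}+PH_1^TH_1)\bigr]>R .
\]
Here the $H_i$ are i.i.d.\ matrices with $b$ columns, each almost surely injective or zero.
\item[(c)] Fix $\epsilon>0$. We have $P_e(\code,\rho(h))\to0$ uniformly over all codes \eqref{code} and all invertible $h\in D_\R$ with
\[
R\leq\frac12\ln\bigl(PN(h)^{2/n}\bigr)-\frac12\ln\frac{2\Delta^{2/n}}{\pi e}-\epsilon .
\]
\end{enumerate}
\end{theorem}

By the ergodic theorem, part (a) gives every rate below the white-input mutual information of any stationary ergodic fading process. This quantity is the capacity for the Gaussian channel, for scalar fading, and for multi-antenna Rayleigh fading. Part (c) is the constant gap guarantee of \cite{VL,LV}. We include it to show that nothing has been given up.

The lattices themselves are also good in the usual geometric senses. Let $r_n$ be the radius of the ball of volume one, so that $r_n^2\sim n/2\pi e$.

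\begin{theorem}[\bf Goodness]\label{thm-good}
Assume $Z$. With probability tending to one, both $\Lambda$ and its dual $\Lambda^*$ have the following properties.
\begin{enumerate}
\item[(a)] The minimum distance is at least $(1-o(1))r_n$.
\item[(b)] Nearest point decoding has vanishing error probability under Gaussian noise of variance $(1-o(1))/2\pi e$ per coordinate.
\item[(c)] Gaussian noise of variance $(1+o(1))/2\pi$, reduced modulo the lattice, has density uniformly $1+o(1)$.
\item[(d)] The normalized second moment is $(1+o(1))/2\pi e$.
\item[(e)] The covering radius is at most $(\sqrt e+o(1))r_n$.
\end{enumerate}
\end{theorem}

Part (a) gives packing density at least $2^{-n-o(n)}$, the Minkowski--Hlawka exponent. The constants in (b), (c) and (d) are the best possible for any lattices of covolume one. We do not claim that the constant in (e) is optimal.

\subsection{Mean values over the ensemble}

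Write an invertible $x\in D_\R$ as $x=y^{1/n}a$ with $y=N(x)$ and $a\in G^1$. Since $dx/N(x)$ is a Haar measure on $D_\R^\times$, we can normalize the Haar measure of $G^1$ so that $dx=dy\,da$. For a Borel function $F\geq0$ let
\begin{equation}\label{fibre}
\varphi_F(y)=\int_{G^1}F(y^{1/n}a)\,da,\qquad\text{so that}\qquad \int F(x)\,dx=\int_0^\infty\varphi_F(y)\,dy .
\end{equation}
The next formula is classical. It goes back to Hecke for fields and to Hey for algebras (see \cite{Weil,GV}).

\begin{proposition}[\bf Hecke's formula]\label{prop-hecke}
There is a constant $c_D>0$ such that
\[
\E\sum_{x\in\Lambda\setminus\{0\}}F(x)=c_D\sum_{\mathfrak b}\varphi_F(\mathrm N\mathfrak b/\Delta),
\]
where $\mathfrak b$ runs over the nonzero right ideals of $\ord$ and $\mathrm N\mathfrak b=[\ord:\mathfrak b]$.
\end{proposition}

The right side is the integral of $F$ against a singular measure, so no bound by $\int F$ can hold for all $F$. Call $F\geq 0$ \emph{star-shaped} if $F(tx)\geq F(x)$ for all $x$ and $0<t\leq1$. The indicator of any convex set containing the origin is star-shaped. No symmetry is required.

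\begin{proposition}[\bf Mean value inequality]\label{prop-mean}
For every $D$ and every star-shaped $F$,
\[
\E\sum_{x\in\Lambda\setminus\{0\}}F(x)\leq L\int F(x)\,dx .
\]
The same bound holds with $\Lambda^*$ in place of $\Lambda$.
\end{proposition}

This statement is not asymptotic and does not assume $Z$. Applied to a symmetric convex body of volume $1/L$, it shows that every such body has an ideal lattice packing of density at least $2^{-n}/L$.

\subsection{Relation to Euclidean minima}

Let $D=K$. The Euclidean minimum of an ideal is
\[
M(\mathfrak a)=\sup_{t\in K\otimes\R}\ \inf_{x\in\mathfrak a}\frac{N(t-x)}{\mathrm N\mathfrak a}.
\]
If some twist \eqref{fieldlattice} of $\mathfrak a$ has covering radius $\mu$, then \eqref{amgm} gives $M(\mathfrak a)\leq(\mu^2/n)^{n/2}\sqrt{|d_K|}$, as in \cite{Bayer}. Under $Z$, theorem \ref{thm-good}(e) therefore yields
\[
M(\mathfrak a)\leq\bigl((2\pi)^{-1/2}+o(1)\bigr)^n\sqrt{|d_K|}
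\]
for all but a vanishing fraction of the ideal classes. As $(2\pi)^{-1/2}<0.4$, this is exponentially smaller than the bound $2^{-n}\sqrt{|d_K|}$ in Minkowski's conjecture for totally real fields.

Conditioning on the class of $\mathfrak a$ multiplies $L$ by at most the class number. If the class number is $e^{o(n)}$, all our conclusions thus hold for random twists of any prescribed ideal, including the ring of integers.

\subsection{Organisation of the paper}

Section \ref{sec-adelic} defines the ensemble and derives proposition \ref{prop-hecke}. Proposition \ref{prop-mean} is proved in section \ref{sec-mean}. Sections \ref{sec-fading} and \ref{sec-geometry} deduce theorems \ref{thm-capacity} and \ref{thm-good}. The appendices treat the dual lattice and the norm of a Gaussian element.

\section{Adelic Formulation}\label{sec-adelic}

Let $\A=D_\R\times D_f$ be the adele ring of $D$, and $\widehat\ord\subset D_f$ the closure of $\ord$. An idele $g=(g_\infty,g_f)$ has module $N(g_\infty)\|g_f\|$, where $\|g_f\|$ is the factor by which $g_f$ scales the additive Haar measure of $D_f$. Let $\A^1$ be the group of ideles of module one. We use three standard facts.

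\begin{itemize}
\item The subgroup $D^\times\subset\A^1$ is discrete, and $\A^1/D^\times$ is compact and carries an invariant probability measure \cite[Ch.~IV]{Weil}.
\item One-sided fractional ideals of a maximal order are locally principal \cite{Reiner}.
\item The series $\zeta_D(s)=\sum_{\mathfrak b}\mathrm N\mathfrak b^{-s}$ converges for $s>1$ and is given by Hey's formula (see \cite{BR}),
\begin{equation}\label{hey}
\zeta_D(s)=\prod_{i=0}^{m-1}\zeta_K(ms-i)\ \prod_{\mathfrak p}\ \prod_{\substack{0<i<m\\ m_{\mathfrak p}\nmid i}}\bigl(1-\mathrm N\mathfrak p^{\,i-ms}\bigr).
\end{equation}
Here $\mathfrak p$ runs over the finitely many finite primes of $K$ that ramify in $D$, and $m_{\mathfrak p}$ is the local index.
\end{itemize}

The random ideal lattice is
\begin{equation}\label{adeliclattice}
\Lambda=\Delta^{-1/n}\,g_\infty\,\{x\in D:\ g_fx\in\widehat\ord\},
\end{equation}
with $g$ uniform in $\A^1/D^\times$. It depends only on the coset of $g$, and it does so continuously. The set in braces is a fractional right ideal of covolume $\Delta\|g_f\|$, so $\Lambda$ has covolume one. For a nonzero $x$ in this set, $N(g_\infty x)=\|g_fx\|^{-1}\geq1$, which is \eqref{nvd}. For $D=K$ we recover \eqref{fieldlattice}.

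\begin{proof}[Proof of proposition \ref{prop-hecke}]
Every nonzero element of $D$ is invertible, so the sum over $x$ unfolds the quotient:
\[
\E\sum_{x\in\Lambda\setminus\{0\}}F(x)=\mathrm{const}\cdot\int_{\A^1}F(\Delta^{-1/n}g_\infty)\,\mathbf 1_{\widehat\ord}(g_f)\,dg .
\]
The map $(a,g_f)\mapsto(\|g_f\|^{-1/n}a,g_f)$ is an isomorphism from $G^1\times D_f^\times$ onto $\A^1$. Integration over $a$ gives $\varphi_F(\|g_f\|^{-1}/\Delta)$. The cosets $g_f\widehat\ord^\times$ contained in $\widehat\ord$ all have the same measure. They correspond bijectively to the right ideals $\mathfrak b=D\cap g_f\widehat\ord$, and $\mathrm N\mathfrak b=\|g_f\|^{-1}$.
\end{proof}

We will not need the value of $c_D$. With
\[
S(y)=c_D\,\#\{\mathfrak b:\ \mathrm N\mathfrak b\leq\Delta y\},
\]
the proposition reads
\begin{equation}\label{stieltjes}
\E\sum_{x\in\Lambda\setminus\{0\}}F(x)=\int_0^\infty\varphi_F(y)\,dS(y).
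\end{equation}

\section{The Mean Value Inequality}\label{sec-mean}

We first bound the mean value of Gaussians. From this we obtain $S(y)\leq Ly$ at every scale, which in turn controls all star-shaped functions.

\subsection{Gaussian test functions}

For $u>0$ define
\[
\theta(u)=\E\sum_{x\in\Lambda\setminus\{0\}}e^{-\pi u^{2/n}|x|^2},
\]
and let $\theta^*(u)$ be the same quantity for $\Lambda^*$. Both functions are decreasing. They are finite and decay faster than any power of $u$, because the ensemble is compact. Poisson summation gives
\begin{equation}\label{poisson}
u\bigl(1+\theta(u)\bigr)=1+\theta^*(1/u).
\end{equation}
Let $\varph{}$ denote the function $\varphi_F$ for $F(x)=e^{-\pi|x|^2}$. It is decreasing. By \eqref{fibre} it is the probability density of $N(\xi)$, where $\xi$ has density $e^{-\pi|x|^2}$. From \eqref{stieltjes},
\begin{equation}\label{thetaS}
\theta(u)=\int_0^\infty\varphi(uy)\,dS(y).
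\end{equation}
The following elementary facts are proved in appendix \ref{app-gauss}.

\begin{lemma}\label{lem-gauss}
The integral $\Gamma_D(s)=\int_0^\infty\varphi(y)y^{s-1}dy$ converges for $\operatorname{Re}s>1-1/m$. Moreover there is a number $0<y_*\leq8n$ with $y_*\varphi(y_*)\geq1/(4\sqrt{mn})$.
\end{lemma}

The zeros of the zeta function enter only in the next step.

\begin{lemma}\label{lem-theta}
For $0<u\leq8n\Delta$ we have $u\,\theta(u)\leq11/\delta$.
\end{lemma}

\begin{proof}
For $s>1$, equation \eqref{thetaS} gives $\int_0^\infty\theta(u)u^{s-1}du=c_D\Delta^s\zeta_D(s)\Gamma_D(s)$. We split the integral at $u=1$ and apply \eqref{poisson} on $(0,1)$ to obtain
\begin{equation}\label{mellin}
c_D\Delta^s\zeta_D(s)\Gamma_D(s)=\frac1{s(s-1)}+\int_1^\infty\theta(u)u^{s-1}du+\int_1^\infty\theta^*(u)u^{-s}du .
\end{equation}
Both integrals are entire in $s$, so the identity extends meromorphically to $\operatorname{Re}s>1-1/m$.

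Take $s=1-\delta$. This point lies in the half plane because $m\delta\leq1-\beta\leq\frac12$. In \eqref{hey}, the factor with $i=m-1$ is $\zeta_K(1-m\delta)$. It is not positive, since $\zeta_K$ has no zero in $(\beta,1)$ and tends to $-\infty$ at the right endpoint. The other zeta factors have argument larger than one and are positive. The remaining factors are positive because $i-ms<0$. Hence the left side of \eqref{mellin} is at most zero. Dropping the last integral, which is positive, we find
\[
\int_1^\infty\theta(u)u^{-\delta}du\leq\frac1{\delta(1-\delta)}\leq\frac2\delta .
\]

For $u\geq2$ we restrict the integral to $[u/2,u]$ and use monotonicity. This gives $u\theta(u)\leq4u^\delta/\delta$. When $u\leq8n\Delta$ we have $u^\delta\leq e$ by \eqref{loss}, and $4e<11$.

For $u\leq2$ we use that $u(1+\theta(u))$ is increasing, by \eqref{poisson}. Thus
\[
u\theta(u)\leq2+2\theta(2)\leq2+4\sqrt2/\delta\leq7/\delta. \qedhere
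\]
\end{proof}

\subsection{Proof of proposition \ref{prop-mean}}

We claim that $S(y)\leq Ly$ for all $y>0$. For $y<1/\Delta$ we have $S(y)=0$. For $y\geq1/\Delta$ put $u=y_*/y$, so that $u\leq8n\Delta$. Since $\varphi$ is decreasing, \eqref{thetaS} and lemma \ref{lem-theta} give
\[
\varphi(y_*)S(y)\leq\int_{(0,y]}\varphi(uy')\,dS(y')\leq\theta(u)\leq\frac{11\,y}{\delta\,y_*}.
\]
By lemma \ref{lem-gauss}, $S(y)\leq44\sqrt{mn}\,y/\delta=Ly$.

Now let $F$ be star-shaped. Then $F(y^{1/n}a)$ is nonincreasing in $y$ for each $a$, and hence so is $\varphi_F$. Each level set $\{\varphi_F>\lambda\}$ is therefore an interval with left endpoint zero. Its $dS$-measure is at most $L$ times its length. Integrating over $\lambda>0$ yields
\[
\int_0^\infty\varphi_F\,dS\leq L\int_0^\infty\varphi_F\,dy .
\]
By \eqref{fibre} and \eqref{stieltjes} this is the asserted inequality for $\Lambda$. The case of $\Lambda^*$ is reduced to it in appendix \ref{app-dual}. \qed

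\section{Fading Channels}\label{sec-fading}

\subsection{A bound for a fixed channel matrix}

We use the averaging argument of \cite{Loeliger}, with a decoding region centered at the linear minimum mean square estimate as in \cite{EZ,ECD}. Proposition \ref{prop-mean} can replace Siegel's formula because this region is convex and, outside an event of small probability, contains the transmitted point.

\begin{lemma}\label{lem-fixed}
We have $\Prob[|\code|<e^{nR}]\leq1/n$. If $0<\eta\leq1$ and $H$ is a fixed matrix with $I(H)\geq R+\eta$, then
\[
\E[P_e(\code,H)]\leq3\sqrt n\,e^{-n\eta^2/12}+nL\,e^{-n\eta/2}.
\]
\end{lemma}

\begin{proof}
Given $\Lambda$, the class of $X$ modulo $\alpha\Lambda$ has density $|\code|/\vol B$ on a torus of volume $\alpha^n$. Therefore
\[
\Prob[|\code|<e^{nR}]\leq e^{nR}\alpha^n/\vol B=1/n.
\]
Given $\Lambda$ and this class, $X$ is uniform on $\code$. We may thus take $X$ to be the transmitted word, so that $Y=HX+W$.

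Put $\Sigma=(P^{-1}\mathrm{Id}+H^TH)^{-1}$ and $\widehat X=\Sigma H^TY$, and consider the ellipsoid
\[
E=\bigl\{x:\ (x-\widehat X)^T\Sigma^{-1}(x-\widehat X)\leq n(1+\eta)\bigr\}.
\]
Its volume is $(1+\eta)^{n/2}e^{-nI(H)}\vol B$. Maximum likelihood decoding does at least as well as the rule that outputs the unique codeword in $E$.

If $X$ were $\mathcal N(0,P\,\mathrm{Id})$, then $X-\widehat X$ would be $\mathcal N(0,\Sigma)$. By Stirling's formula, the uniform density on $B$ is at most $\Gamma(\frac n2+1)(2e/n)^{n/2}\leq3\sqrt n$ times that Gaussian density. The Chernoff bound for a chi-square variable then gives
\[
\Prob[X\notin E]\leq3\sqrt n\,e^{-\frac n2(\eta-\ln(1+\eta))}\leq3\sqrt n\,e^{-n\eta^2/12}.
\]

The pair $(X,W)$ is independent of $\Lambda$. Fix a value of it for which $X\in E$. An error requires a nonzero point of $\Lambda$ in $\alpha^{-1}(E-X)$, which is a convex set containing the origin. By proposition \ref{prop-mean} this has probability at most
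\[
L\,\frac{\vol E}{\alpha^n}=nL\,(1+\eta)^{n/2}e^{-n(I(H)-R)}\leq nL\,e^{-n\eta/2}.\qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{thm-capacity}}

\noindent{\bf Part (a).} Let $\eta_n=\max\{n^{-1/4},\,4n^{-1}\ln L\}$, which tends to zero under $Z$. For large $n$ and every fixed $H$ with $I(H)\geq R+\eta_n$, lemma \ref{lem-fixed} gives
\begin{equation}\label{epsn}
\E[P_e(\code,H)]\leq\epsilon_n:=3\sqrt n\,e^{-\sqrt n/12}+n\,e^{-n^{3/4}/4}.
\end{equation}
Averaging over $H$ proves (a).

\medskip
\noindent{\bf Part (b).} The error probability depends on $H$ only through $H^TH$, and is nonincreasing in this matrix. Indeed, if $H'^TH'\preceq H^TH$ then $H'=AH$ for a contraction $A$. The output of the channel $H'$ is then simulated by $AY+(\mathrm{Id}-AA^T)^{1/2}W'$, with fresh noise $W'$.

Enumerate the rational positive semidefinite $b\times b$ matrices, starting with zero, and let $\mathcal G_\ell$ consist of the first $\ell$ of them. Take $\ell=\lfloor n^{1/4}\rfloor$, and consider block diagonal channels whose Gram matrices $H_i^TH_i$ all lie in $\mathcal G_\ell$. The value of $I(H)$ depends only on the type, or empirical distribution, of these matrices. Call a type \emph{good} if $I(H)\geq R+\eta_n$. Let $P_e(\code,T)$ be the average error probability over the sequences of type $T$.

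There are at most $(n+1)^\ell$ types, so \eqref{epsn} gives
\[
\E\sum_{T\text{ good}}P_e(\code,T)\leq(n+1)^\ell\epsilon_n\to0 .
\]
We can therefore fix codes with $|\code|\geq e^{nR}$ and $\max_{T\text{ good}}P_e(\code,T)\to0$. This choice does not involve any fading law.

Now take a law as in the statement. For a positive semidefinite $\Gamma$, let $q_\ell(\Gamma)$ maximize $\ln\det(\mathrm{Id}+P\Gamma')$ over the $\Gamma'\in\mathcal G_\ell$ with $\Gamma'\preceq\Gamma$. If $\Gamma$ is positive definite or zero, this maximum increases to $\ln\det(\mathrm{Id}+P\Gamma)$ as $\ell\to\infty$. By monotone convergence there is a fixed $\ell_0$ with
\[
\frac1{2b}\E\bigl[\ln\det\bigl(\mathrm{Id}+Pq_{\ell_0}(H_1^TH_1)\bigr)\bigr]>R .
\]
Replacing each Gram matrix by its image under $q_{\ell_0}$ can only increase the error. By the law of large numbers, the resulting type is good with probability tending to one. Given its type, the sequence is uniform among the sequences of that type. So the error probability tends to zero.

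\medskip
\noindent{\bf Part (c).} This is the argument of \cite{VL,LV}. By \eqref{amgm} and \eqref{nvd}, distinct codewords satisfy
\[
|h(x-x')|^2\geq n\alpha^2\bigl(N(h)/\Delta\bigr)^{2/n}.
\]
Since $\alpha^2=(1+o(1))\,2\pi eP\,e^{-2R}$, the hypothesis makes the right side at least $(4e^{2\epsilon}+o(1))n$. Decoding is therefore correct when $|W|^2<(e^{2\epsilon}+o(1))n$, an event whose probability tends to one. \qed

\section{Packing, Smoothing and Quantization}\label{sec-geometry}

We prove theorem \ref{thm-good} for $\Lambda$. The argument uses only proposition \ref{prop-mean}, for the lattice and for its dual, so it applies equally to $\Lambda^*$.

\medskip
\noindent{\bf Parts (a) and (b).} Put $r=(nL)^{-1/n}r_n$. Under $Z$ we have $r=(1-o(1))r_n$. A ball of radius at most $r$ that contains the origin contains another point of $\Lambda$ with probability at most $1/n$. Taking the centered ball proves (a).

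A noise vector $w$ causes a decoding error only if the closed ball with center $w$ and radius $|w|$ contains a nonzero lattice point. The mean error probability is thus at most $\Prob[|w|>r]+1/n$. This tends to zero for Gaussian noise of variance $(1-n^{-1/4})r^2/n$. Markov's inequality gives (b).

\medskip
\noindent{\bf Part (c).} Let $\xi_s$ have density $s^{-n}e^{-\pi|x|^2/s^2}$, so that its variance is $s^2/2\pi$ per coordinate. As in \cite{Banaszczyk,MR}, Poisson summation expresses its density modulo $\Lambda$ as
\[
p_s(t)=s^{-n}\sum_{x\in\Lambda}e^{-\pi|t-x|^2/s^2}=\sum_{\lambda\in\Lambda^*}e^{-\pi s^2|\lambda|^2}\cos\bigl(2\pi\langle\lambda,t\rangle\bigr).
\]
Take $s=(n^2L)^{1/n}=1+o(1)$. The mean of $\sum_{\lambda\neq0}e^{-\pi s^2|\lambda|^2}$ is at most $Ls^{-n}=n^{-2}$. So, with probability at least $1-1/n$,
\begin{equation}\label{flat}
|p_{s'}(t)-1|\leq1/n\qquad\text{for all }t\text{ and all }s'\geq s .
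\end{equation}
We assume \eqref{flat} from now on.

\medskip
\noindent{\bf Part (d).} Let $d(t)$ be the distance from $t$ to $\Lambda$, and let $B_1$ be the centered ball of volume one. The function $x\mapsto\vol(B_1\cap(B_1+x))$ is star-shaped and has integral one. With probability at least $1-1/n$, its sum over $\Lambda\setminus\{0\}$ is at most $nL$.

In that case the number of lattice points in $t+B_1$, for $t$ uniform on the torus, has mean one and second moment at most $1+nL$. By Cauchy--Schwarz, the set $\{d\leq r_n\}$ has measure at least $1/(1+nL)$. By \eqref{flat},
\[
\Prob[d(\xi_s)\leq r_n]\geq\frac1{2+2nL}.
\]
The function $d$ is $1$-Lipschitz. With $\bar d=\E[d(\xi_s)]$, Gaussian concentration gives $\Prob[d(\xi_s)\leq\bar d-a]\leq e^{-\pi a^2/s^2}$ for $a\geq0$. Hence
\[
\bar d\leq r_n+s\sqrt{\ln(2+2nL)/\pi}=r_n+o(\sqrt n).
\]
The Gaussian Poincar\'e inequality gives $\operatorname{Var}d(\xi_s)\leq s^2/2\pi$. Using \eqref{flat} once more, $\int(d-\bar d)^2dt\leq s^2/\pi$ on the torus. Thus
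\[
\frac1n\int d(t)^2dt\leq\frac{1+o(1)}{2\pi e}.
\]
The reverse inequality holds for every lattice of covolume one, because the ball minimizes the second moment among sets of given volume.

\medskip
\noindent{\bf Part (e).} For $s'>s$, a term by term comparison gives
\[
s^np_s(t)\leq e^{-\pi d(t)^2(s^{-2}-s'^{-2})}\,s'^np_{s'}(t).
\]
By \eqref{flat}, it follows that $\pi d(t)^2(s^{-2}-s'^{-2})\leq n\ln(s'/s)+\ln3$ for every $t$. Choosing $s'=s(1+n^{-1/2})$ we get $d(t)^2\leq(1+o(1))n/2\pi=(e+o(1))r_n^2$. \qed

\section{Conclusion}

The constant gap to capacity is not an inherent cost of full diversity. Ideal lattices from the fields and algebras already used in coding attain the random coding limits while keeping their worst case guarantee. An upper bound on the mean value, restricted to star-shaped functions, is enough for this, and it needs no information on the complex zeros of the zeta function.

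Several questions remain. For general non-normal fields we need the hypothesis $Z$, which is of Brauer--Siegel type. When the class number is exponential in the degree, our argument does not decide whether the principal class has a capacity achieving twist. We have not shown that the covering radius is asymptotically $r_n$. Finally, the choice of the ideal and of the twist is not explicit, and we do not provide an efficient decoder.

\appendix

\section{Appendix A}\label{app-dual}

We show that $\Lambda^*$ is isometric to the random ideal lattice of the opposite algebra. The scalar product is $\langle x,y\rangle=\tr\rho(x^\dagger y)$, and $x\mapsto x^\dagger$ is a linear isometry. Thus $(\Lambda^*)^\dagger$ is the dual of $\Lambda$ for the symmetric pairing $\tr\rho(yx)$.

The dual of $\widehat\ord$ for this pairing is a fractional left ideal. It therefore equals $\widehat\ord\,\omega^{-1}$ for some $\omega\in D_f^\times$. Taking duals in \eqref{adeliclattice},
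\[
(\Lambda^*)^\dagger=\Delta^{1/n}\{y\in D:\ y\,g_f^{-1}\omega\in\widehat\ord\}\,g_\infty^{-1}.
\]
Choose a real $\tau>0$ with $(\tau,\omega)\in\A^1$, and put $g'=g^{-1}(\tau,\omega)$. Then $g'$ is uniform in $D^\times\backslash\A^1$, and $(\Lambda^*)^\dagger$ is a positive multiple of
\[
\Delta^{-1/n}\{y\in D:\ yg'_f\in\widehat\ord\}\,g'_\infty .
\]
Both lattices have covolume one, so they coincide. The last one is \eqref{adeliclattice} for the opposite algebra, which has the same $n$, $m$, $K$ and $\Delta$. Linear isometries preserve integrals and star-shaped functions. Hence proposition \ref{prop-mean} holds for $\Lambda^*$ with the same $L$.

\section{Appendix B}\label{app-gauss}

We prove lemma \ref{lem-gauss}. Consider a simple factor $M_k(\mathbb F)$ of $D_\R$. Here $k\leq m$, and $\mathbb F$ has real dimension $f\in\{1,2,4\}$. The components of $\xi$ in the different factors are independent, and each is a matrix with i.i.d.\ isotropic Gaussian entries.

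Apply Gram--Schmidt to the columns. The contribution of this factor to $N(\xi)$ is then a constant times $\prod_{j=1}^kV_j^{fk/2}$, where the $V_j$ are independent chi-square variables with $fj$ degrees of freedom. Its moment of order $s-1$ is finite when $s>1-1/k$. This proves the first assertion.

The variance of $\ln V_j$ is $\psi'(fj/2)\leq\psi'(f/2)$, where $\psi'$ is the trigamma function. For $f=1,2,4$, the number $f\psi'(f/2)/4$ equals $\pi^2/8$, $\pi^2/12$ and $\pi^2/6-1$ respectively, and each is below $5/4$. A factor of real dimension $fk^2$ thus contributes at most $\frac54m\cdot fk^2$ to the variance of $\ln N(\xi)$. Summing over the factors,
\[
\operatorname{Var}\ln N(\xi)\leq\tfrac54mn .
\]
A real random variable with density bounded by $a$ has variance at least $1/(12a^2)$. The density of $\ln N(\xi)$ at the point $\ln y$ is $y\varphi(y)$. Hence $\sup_yy\varphi(y)\geq1/\sqrt{15mn}$, and we can choose $y_*>0$ with $y_*\varphi(y_*)\geq1/(4\sqrt{mn})$.

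It remains to bound $y_*$. By \eqref{amgm} and the inequality $\ln x\leq x-1$,
\[
\E[N(\xi)]\leq\E\bigl[e^{(|\xi|^2-n)/2}\bigr]=\bigl(e\,(1-\tfrac1{2\pi})\bigr)^{-n/2}\leq1 .
\]
Since $\varphi$ is decreasing, $\frac12y_*^2\varphi(y_*)\leq\int_0^{y_*}y\varphi(y)\,dy\leq1$. Therefore $y_*\leq8\sqrt{mn}\leq8n$.

\end{document}
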